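\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hpq}{H^{\mu_1,\mu_2}_{p,q}}
\newcommand{\Hiq}{H^{\mu_1,\mu_2}_{\infty,q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Schatten--Lorentz classes on compact manifolds]
{Schatten--Lorentz classes on compact manifolds: optimal kernel conditions}
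\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal decay of the singular values of integral operators on a closed manifold whose kernels have a mixed derivative in $L^p_x(L^q_y)$, for all orders of differentiation and all $1\le p,q\le\infty$. For $q>1$ the sequences which occur are exactly the non-increasing sequences of a Lorentz space, whose second index depends on the smoothness in $x$. This yields necessary and sufficient conditions on the parameters for every Schatten class, limiting cases included. The optimal distribution of eigenvalues is found as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed manifold of dimension $n$ with a smooth volume element $dx$. Let $E=(1+\Delta)^{1/2}$, where $\Delta\ge0$ is the Laplacian of a Riemannian metric with volume $dx$. This paper is about the sequences which can occur as the singular values of an operator
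\[
(Tf)(x)=\int_M K(x,y)f(y)\,dy
\]
when the regularity of $K$ is prescribed separately in $x$ and in $y$. Our starting point is the theorem of Delgado and Ruzhansky \cite[Theorem 3.6]{DR14} that, for $\mu_1,\mu_2\ge0$,
\begin{equation}\label{EQ:DR}
E_x^{\mu_1}E_y^{\mu_2}K\in L^2(M\times M)\ \Longrightarrow\
T\in S_\rho\quad\text{for }\rho>\frac{2n}{n+2(\mu_1+\mu_2)},
\end{equation}
where $S_\rho$ is the Schatten class. They extended it to general measure spaces, with decay rates for the singular values, in \cite{DR21}. Further $L^2$ results are due to Griebel, Harbrecht and Schneider \cite{GHS} and to Volkov \cite{V}.

Kernels whose smoothness is measured in other Lebesgue norms have a long history. The power rate of decay is known from the work of Birman and Solomyak \cite{BS}, Pietsch \cite{P80,P87} and Temlyakov \cite{Tem}; see also K\"onig's book \cite{Ko}. The result closest to ours is Pietsch's. It places the eigenvalues of a kernel from a vector-valued Besov space $B^{\mu_1}_{p,u}(B^{\mu_2}_{q,v})$ in a Lorentz space $\ell^{r,u}$, provided that the Sobolev embedding involved is not a limiting one. Sobolev and Triebel--Lizorkin kernels can be treated by embedding them into Besov spaces, as in \cite{EAFF}. For Sobolev kernels this forces $u\ge2$. To our knowledge, the optimal class for such kernels, and their behaviour in the limiting cases, have not been determined. We settle both questions.

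Let us fix the notation. The singular values of a compact operator $T$ are $s_1(T)\ge s_2(T)\ge\cdots$. For $0<r<\infty$ and $0<w\le\infty$, the space $\ell^{r,w}$ consists of the sequences $\tau$ whose non-increasing rearrangement satisfies $(k^{1/r-1/w}\tau_k^*)_k\in\ell^w$. The Schatten--Lorentz class $S_{r,w}$ consists of the operators with $(s_k(T))\in\ell^{r,w}$, and $S_r=S_{r,r}$. Ky Fan's inequality $s_{2k-1}(AB)\le s_k(A)s_k(B)$ gives
\begin{equation}\label{EQ:product}
\|AB\|_{S_{r,w}}+\|BA\|_{S_{r,w}}\le C\|A\|_{S_{u,\infty}}\|B\|_{S_{t,w}},
\qquad \frac1r=\frac1u+\frac1t.
\end{equation}
Jensen's inequality, applied to the diagonal of $A^*A$ in an orthonormal basis $(v_j)$, gives
\begin{equation}\label{EQ:columns}
\|A\|_{S_t}^t\le\sum_j\|Av_j\|^t,\qquad 0<t\le2.
\end{equation}
The mixed Lebesgue norm is $\|G\|_{L^p(L^q)}=\big\|\,\|G(x,\cdot)\|_{L^q}\big\|_{L^p_x}$.

Leaving aside the exponents $p=1$ and $q=1$, our main result reads as follows.

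\begin{thm}\label{THM:intro}
Let $1<p,q\le\infty$, $\mu_1\ge n(\frac1p-\frac12)_+$ and $\mu_2\ge n(\frac1q-\frac12)_+$. Put
\begin{equation}\label{EQ:rw}
\bar q=\min(q,2),\qquad
\frac1r=\frac{\mu_1+\mu_2}{n}+1-\frac1{\bar q},\qquad
w=\max\Big(\bar q,\frac{2n}{n+2\mu_1}\Big).
\end{equation}
A sequence $\tau_1\ge\tau_2\ge\cdots\ge0$ is the sequence of singular values of an operator on $L^2(M)$ with $E_x^{\mu_1}E_y^{\mu_2}K\in L^p(L^q)$ if and only if $\tau\in\ell^{r,w}$.
\end{thm}

The restrictions on $\mu_1,\mu_2$ are necessary for all these operators to be bounded. The full statement, Theorem \ref{THM:main}, covers all $1\le p,q\le\infty$.

For $q=2$ the number $r$ is the exponent excluded in \eqref{EQ:DR}, and the exact class is $S_{r,2}$. If also $p=2$, the inclusion in $S_{r,2}$ is not new: it follows from the factorisation used in \cite{DR14} and from \eqref{EQ:product}, compare \cite{P87,V}. Theorem \ref{THM:main} shows that it persists when $L^2_x$ is weakened to the limiting space $L_x^{2n/(n+2\mu_1)}$ if $\mu_1<n/2$, and to $L^1_x$ if $\mu_1>n/2$.

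For $1<q<2$ a different effect appears. The index $w$ does not depend on $p$, and it decreases from $2$ to $q$ as $\mu_1$ grows. For every $\mu_1>0$ it is therefore smaller than any index obtainable from the Besov embedding. When both Sobolev embeddings are limiting and $p=q$, we obtain the inequality
\begin{equation}\label{EQ:critical}
\|T\|_{S_p}\le C\|E_x^{s}E_y^{s}K\|_{L^p(M\times M)},\qquad s=\frac np-\frac n2,\quad 1<p\le2.
\end{equation}
A discrete form of \eqref{EQ:critical}, deduced from a packing property of dyadic rectangles, is the core of the proof. We combine it with a factorisation of $T$ in which the factors are adapted to the individual kernel.

Section \ref{SEC:wavelets} reduces the problem to matrices. Section \ref{SEC:Schatten} contains the main theorem and the upper estimates. In Section \ref{SEC:prescribed} we construct kernels with given singular values and derive the exact criteria for $S_\rho$ and for the trace class. Section \ref{SEC:eigen} solves the corresponding problem for eigenvalues, where the optimal second index turns out to be $\max(\bar q,r)$.

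\section{Wavelet analysis on a closed manifold}\label{SEC:wavelets}

We first collect the standard facts that we need. We write $\langle u,v\rangle=\int uv$, we denote by $q'$ the exponent conjugate to $q$, and we use the same letter for a kernel $G$ and its integral operator. In the upper estimates, implicit constants depend only on $M$, $E$ and the parameters.

For $s\in\R$, the operator $E^s$ is pseudo-differential of order $s$ and equals its transpose. The eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of $E$ satisfy $\lambda_k\asymp k^{1/n}$, so that $E^{-s}\in S_{n/s,\infty}$ for $s>0$. We put $H^s_p=E^{-s}L^p(M)$. By Sobolev's theorem, $E^{-s}:L^p\to L^u$ is bounded if
\begin{equation}\label{EQ:Sobolev}
s\ge0\quad\text{and}\quad \frac sn\ge\frac1p-\frac1u,\quad
\text{the latter strictly if $p=1$ or $u=\infty$.}
\end{equation}
For $u=2$ this condition is also necessary.

Choose finitely many charts $\kappa_\nu:U_\nu\to\R^n$ with bounded, pairwise disjoint images, and functions $0\le\chi_\nu\in C_c^\infty(U_\nu)$ with $\sum\chi_\nu^2=1$. If $\varrho_\nu$ is the density of $dx$ in the chart $\kappa_\nu$, then
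\[
Vu=\sum_\nu\varrho_\nu^{1/2}\,(\chi_\nu u)\circ\kappa_\nu^{-1}
\]
is an isometry of $L^2(M)$ into $L^2(\R^n)$. It is bounded on all $L^p$ spaces, scalar or vector-valued, and on the Sobolev spaces $H^s_p$ with $1<p<\infty$.

Let $(\psi_I)$ be a real orthonormal basis of $L^2(\R^n)$ formed by Daubechies scaling functions at unit scale and wavelets at all scales $\le1$. We take them in $C^N$, the wavelets having $N$ vanishing moments, with $N$ large in terms of the parameters. The index $I$ is a dyadic cube of side $\ell(I)\le1$ together with one of at most $2^n$ labels. We suppress the labels, and inclusions between indices refer to the cubes. Let $\cI$ be the set of indices for which $\varphi_I:=V^*\psi_I\neq0$. These cubes lie in a bounded set $B_0$. The map
\[
\Phi:L^2(M)\to\ell^2(\cI),\qquad \Phi u=(\langle u,\varphi_I\rangle)_{I\in\cI},
\]
satisfies $\Phi^*\Phi=1$. The wavelet characterisation of Sobolev spaces \cite[Chapter 6]{Me} gives
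\begin{equation}\label{EQ:LP}
\Big\|\Big(\sum_{J}|J|^{-2s/n-1}|\langle E^{-s}u,\varphi_J\rangle|^2\one_J\Big)^{1/2}\Big\|_{L^q}
\lesssim\|u\|_{L^q},\qquad 1<q<\infty,\ s\ge0.
\end{equation}
Let $D=\diag(|I|)_{I\in\cI}$. The case $q=2$ of \eqref{EQ:LP} says that $D^{-s/n}\Phi E^{-s}$ is bounded. If $G$ is a smooth kernel and $g=\Phi G\Phi^*$ is its matrix, then $G=\Phi^*g\Phi$, and hence
\begin{equation}\label{EQ:discrete}
s_k(E^{-na}GE^{-nb})\lesssim s_k(D^agD^b),\qquad a,b\ge0.
\end{equation}

The following count is familiar from nonlinear approximation.

\begin{lem}\label{LEM:count}
Let $0<t<\infty$. If $|c_I|\le|I|^{1/t}f$ almost everywhere on $I$ for every $I\in\cI$, then $\|c\|_{\ell^{t,\infty}}\lesssim\|f\|_{L^t}$.
\end{lem}

\begin{proof}
If $|c_I|>\lambda$, then $|I|^{-1}<(f(x)/\lambda)^t$ for almost all $x\in I$. Summing a geometric series, we get
\[
\#\{I:|c_I|>\lambda\}=\int\sum_{I\ni x,\ |c_I|>\lambda}|I|^{-1}\,dx\lesssim\lambda^{-t}\int f^t.\qedhere
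\]
\end{proof}

The square function of a matrix $g=(g_{IJ})_{I,J\in\cI}$ is
\[
\cS g(x,y)=\Big(\sum_{I,J}|g_{IJ}|^2\,\frac{\one_I(x)\one_J(y)}{|I||J|}\Big)^{1/2}.
\]

\begin{lem}\label{LEM:square}
Let $s\ge0$, $1<q<\infty$, $1\le p\le q$ and $0<t\le p$, with $t<1$ if $p=1$. For $G\in C^\infty(M\times M)$ put $g^s_{IJ}=|J|^{-s/n}\langle E_y^{-s}G,\varphi_I\otimes\varphi_J\rangle$. Then
\[
\|\cS g^s\|_{L^t(L^q)}\lesssim\|G\|_{L^p(L^q)}.
\]
\end{lem}

\begin{proof}
Let $X=L^q(\R^n;\ell^2(\cI))$ and $Y=L^q(\R^n;\ell^2(\cI\times\cI))$. By \eqref{EQ:LP}, the function
\[
F(x)=\big(|J|^{-s/n-1/2}\langle E^{-s}G(x,\cdot),\varphi_J\rangle\one_J\big)_{J}\in X
\]
satisfies $\|F(x)\|_X\lesssim\|G(x,\cdot)\|_{L^q}$. The operator $Au=(|I|^{-1/2}\langle u,\psi_I\rangle\one_I)_{I\in\cI}$ is bounded from $L^q(\R^n)$ to $L^q(\R^n;\ell^2)$. By the Marcinkiewicz--Zygmund theorem it extends to $\ell^2$-valued functions. By Fubini's theorem it then maps $L^q(\R^n;X)$ boundedly to $L^q(\R^n;Y)$.

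The kernel of $A$ acts from $X$ to $Y$ by tensoring with the vector
\[
k(x,x')=\big(|I|^{-1/2}\one_I(x)\psi_I(x')\big)_I\in\ell^2(\cI).
\]
Only cubes with $\ell(I)\gtrsim|x-x'|$ contribute, so $\|\nabla_{x'}k(x,x')\|_{\ell^2}\lesssim|x-x'|^{-n-1}$. By the vector-valued Calder\'on--Zygmund theorem \cite{BCP}, an $L^q$-bounded operator with such a kernel is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p\le q$. Finally,
\[
\|\cS g^s(x,\cdot)\|_{L^q}=\|AVF(x)\|_Y,
\]
and this function is supported in $B_0$. Since $L^{1,\infty}(B_0)\subset L^t(B_0)$ for $t<1$, the lemma follows in all cases.
\end{proof}

\section{Schatten--Lorentz classes on compact manifolds}\label{SEC:Schatten}

We prepare the main theorem with three statements about matrices having finitely many non-zero entries, which we call finite. The first implies, for instance, that if the rectangles $I\times J$ of a family have distinct first sides and distinct second sides, then their total volume is comparable to the volume of their union. Controlling overlaps through an $L^2$ norm is an idea familiar from the work of C\'ordoba and R.~Fefferman \cite{CF}.

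\begin{lem}\label{LEM:rect}
Let $1<u<\infty$, and let $(\alpha_{IJ})$ be a finite non-negative matrix whose rows and columns all have $\ell^{u'}$-norm at most $1$. If $\Omega$ contains every $I\times J$ with $\alpha_{IJ}>0$, then
\[
\sum_{I,J}\alpha_{IJ}|I||J|\lesssim|\Omega|.
\]
\end{lem}

\begin{proof}
Write $R=I\times J$ and $\alpha_R=\alpha_{IJ}$. We claim that for each $R$,
\begin{equation}\label{EQ:overlap}
\sum_{|R'|\le|R|}\alpha_{R'}|R\cap R'|\lesssim|R|.
\end{equation}
Group the rectangles $R'=I'\times J'$ by their sizes $\ell(I')=2^{-j}\ell(I)$ and $\ell(J')=2^{-k}\ell(J)$, where $j,k\in\Z$ and $j+k\ge0$. By symmetry it suffices to consider $j\ge k$, and then $j\ge|k|$. There are $O(2^{jn})$ indices $I'$ of this size which meet $I$. For each $J'$, H\"older's inequality therefore gives
\[
\sum_{I'}\alpha_{I'J'}|I\cap I'|\lesssim2^{jn/u}2^{-jn}|I|=2^{-jn/u'}|I|.
\]
Also $\sum_{J'}|J\cap J'|\lesssim|J|$, because the size of $J'$ is fixed. The group thus contributes $O(2^{-jn/u'}|R|)$. Summation over $j\ge|k|$ proves \eqref{EQ:overlap}.

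For $f=\sum\alpha_R\one_R$, the bound \eqref{EQ:overlap} gives $\|f\|_{L^2}^2\lesssim\|f\|_{L^1}$. Hence $\|f\|_{L^1}^2\le|\Omega|\,\|f\|_{L^2}^2\lesssim|\Omega|\,\|f\|_{L^1}$, which is the assertion.
\end{proof}

Next comes the discrete form of \eqref{EQ:critical}.

\begin{prop}\label{PROP:critical}
Let $1<q\le2$ and $\delta=\frac1q-\frac12$. Every finite matrix $h$ satisfies
\[
\|D^\delta hD^\delta\|_{S_q}\lesssim\|\cS h\|_{L^q(\R^{2n})}.
\]
\end{prop}

\begin{proof}
For $q=2$ the two sides are equal. Let $q<2$, $u=2/q$ and $m=D^\delta hD^\delta$. Then $|m_R|^q\le|R|(\cS h)^q$ on $R$. For every $\alpha$ as in Lemma \ref{LEM:rect} we obtain
\begin{align*}
\sum_R\alpha_R|m_R|^q&=\int_0^\infty\sum_{R:\ |m_R|^q>\lambda|R|}\alpha_R|R|\,d\lambda\\
&\lesssim\int_0^\infty|\{(\cS h)^q>\lambda\}|\,d\lambda=\|\cS h\|_{L^q}^q.
\end{align*}
On matrices of a fixed finite size, consider the norm
\[
\inf_{\beta=\beta'+\beta''}\Big(\sum_I\|(\beta'_{IJ})_J\|_{\ell^u}+\sum_J\|(\beta''_{IJ})_I\|_{\ell^u}\Big).
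\]
Its dual norm is the largest $\ell^{u'}$-norm of a row or a column. By duality we can therefore write $|m_{IJ}|^q=\beta'_{IJ}+\beta''_{IJ}$, with the expression in brackets at most $C\|\cS h\|_{L^q}^q$.

Let $m'$ agree with $m$ where $|\beta'_{IJ}|\ge|\beta''_{IJ}|$ and vanish elsewhere, and let $m''=m-m'$. Then $|m'_{IJ}|^q\le2|\beta'_{IJ}|$ and $|m''_{IJ}|^q\le2|\beta''_{IJ}|$. Since $qu=2$, the inequality \eqref{EQ:columns} gives
\[
\|m'\|_{S_q}^q+\|m''\|_{S_q}^q
\le\sum_I\|(m'_{IJ})_J\|_{\ell^2}^q+\sum_J\|(m''_{IJ})_I\|_{\ell^2}^q
\lesssim\|\cS h\|_{L^q}^q.\qedhere
\]
\end{proof}

The third statement passes from $L^t(L^q)$ to $L^q(L^q)$ at the cost of a diagonal factor. It is a change of density in the spirit of Maurey's factorisation theorems \cite{Ma}, carried out by a stopping time argument.

\begin{lem}\label{LEM:density}
Let $1\le q<\infty$ and $0<t\le q$. Let $g$ be a finite matrix with $\|\cS g\|_{L^t(L^q)}=1$. Then there are a function $\omega\ge0$ with $\int\omega=1$, a bounded matrix $W=\diag(W_I)$ with $0\le W_I\le\inf_I\omega$, and a finite matrix $h$, such that
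\[
g=W^{1/t-1/q}h,\qquad \|\cS h\|_{L^q(\R^{2n})}\lesssim1,\qquad \|DW\|_{S_{1,\infty}}\lesssim1.
\]
\end{lem}

\begin{proof}
Put $f(x)=\|\cS g(x,\cdot)\|_{L^q}$ and
\[
f_I=\Big\|\Big(\sum_{I'\supseteq I}\sum_J\frac{|g_{I'J}|^2}{|I'||J|}\one_J\Big)^{1/2}\Big\|_{L^q},
\]
so that $f_I\le\inf_If$. Let $\omega=f^t$ and $W_I=f_I^t$. The bound for $DW$ follows from Lemma \ref{LEM:count}. If the row $I$ of $g$ is non-zero, then $f_I>0$, and we set $h_{IJ}=f_I^{t/q-1}g_{IJ}$. The other rows of $h$ are zero. This gives the factorisation.

Fix $x$ and $m\in\Z$, and consider the non-zero rows $I\ni x$ with $2^m\le f_I<2^{m+1}$. If there are any, then $2^m\le f(x)$, and their cubes all contain the smallest one, $I_m$. The part of $\cS h(x,\cdot)$ coming from these rows has $L^q$-norm at most
\[
2^{m(t/q-1)}f_{I_m}\le2\cdot2^{mt/q}.
\]
Summing over $m$ we get $\|\cS h(x,\cdot)\|_{L^q}\lesssim f(x)^{t/q}$. The $q$-th power of the right-hand side has integral $1$.
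\end{proof}

We can now introduce the kernel classes and state the main theorem.

\begin{defn}
For $1\le p,q\le\infty$ and $\mu_1,\mu_2\in\R$, let $\Hpq$ be the space of distributions $K$ on $M\times M$ such that
\[
G:=E_x^{\mu_1}E_y^{\mu_2}K\in L^p(L^q),
\]
with norm $\|G\|_{L^p(L^q)}$. The operator with kernel $K$ is $T=E^{-\mu_1}GE^{-\mu_2}$. We call the parameters \emph{admissible} if
\[
\mu_1\ge n\Big(\frac1p-\frac12\Big)_+,\qquad \mu_2\ge n\Big(\frac1q-\frac12\Big)_+,
\]
where the first inequality is strict if $p=1$ and the second is strict if $q=1$.
\end{defn}

For $p=q=2$ and $\mu_1,\mu_2\ge0$ these are the spaces $H^{\mu_1,\mu_2}_{x,y}(M\times M)$ of \cite{DR14}.

\begin{thm}\label{THM:main}
Let $1\le p,q\le\infty$ and $\mu_1,\mu_2\in\R$. All kernels in $\Hpq$ define bounded operators on $L^2(M)$ if and only if the parameters are admissible. In that case the following holds, with $r$ and $w$ given by \eqref{EQ:rw}.
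\begin{enumerate}
\item[(a)] If $q>1$, then
\[
\|T\|_{S_{r,w}}\le C\|K\|_{\Hpq}.
\]
Conversely, for every non-increasing $\tau\in\ell^{r,w}$ there is $K\in\Hiq\subset\Hpq$ with $s_k(T)=\tau_k$ for all $k$.
\item[(b)] If $q=1$, then $\|T\|_{S_{r,\infty}}\le C\|K\|_{\Hpq}$ and $s_k(T)=o(k^{-1/r})$. Conversely, for every non-increasing sequence $\tau_k=o(k^{-1/r})$ there is $K\in\Hiq$ with $s_k(T)\ge\tau_k$ for all $k$.
\end{enumerate}
\end{thm}

\begin{rem}
In both cases the theorem identifies the smallest ideal containing all these operators, although in (b) we do not claim that each sequence is attained exactly. Passing to $T^*$ gives the result for the opposite order of the two integrations.
\end{rem}

We prove the converse statements in Section \ref{SEC:prescribed}, and the rest now.

\begin{proof}[Proof of Theorem \ref{THM:main}: boundedness and upper estimates]
Suppose that all the operators are bounded. Taking $G=u\otimes1$ and $G=1\otimes u$ we see that $E^{-\mu_1}L^p\subset L^2$ and $E^{-\mu_2}L^q\subset L^2$. By the necessity of \eqref{EQ:Sobolev}, the parameters are admissible.

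Now let the parameters be admissible. Replacing $p$ and $q$ by $\min(p,2)$ and $\min(q,2)$ enlarges the space, preserves admissibility, and does not change $r$ or $w$. So assume $p,q\le2$. By density and Fatou's lemma it suffices to prove the inequalities for smooth $G$ with $\|G\|_{L^p(L^q)}=1$. Let $g=\Phi G\Phi^*$, and put
\[
a=\frac{\mu_1}n,\qquad b=\frac{\mu_2}n,\qquad \frac1t=a+\frac12,\qquad\delta=\frac1q-\frac12.
\]
Admissibility gives $b\ge\delta$ and $t\le p$, with $t<1$ if $p=1$. Moreover,
\[
\frac1r=\frac1t+(b-\delta),\qquad w=\max(q,t).
\]
When $q>1$ we may assume that $b=\delta$, so that $r=t$. Indeed, the remaining factor $E^{-n(b-\delta)}$ is accounted for by \eqref{EQ:product}.

\smallskip
$(i)$ Let $q>1$ and $t\le q$. Lemma \ref{LEM:square}, with $s=0$ and $\min(p,q)$ in place of $p$, gives $\|\cS g\|_{L^t(L^q)}\lesssim1$. The finite sections of $g$ satisfy the same bound and converge to $g$ in $S_2$. We may therefore assume that $g$ is finite and normalised as in Lemma \ref{LEM:density}. Since $a=(\frac1t-\frac1q)+\delta$, that lemma yields
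\[
D^agD^\delta=(DW)^{1/t-1/q}\cdot D^\delta hD^\delta.
\]
The second factor is bounded in $S_q$ by Proposition \ref{PROP:critical}. The $k$-th singular value of the first is $O(k^{1/q-1/t})$; this factor is absent if $t=q$. By \eqref{EQ:product} and \eqref{EQ:discrete} we get $\|T\|_{S_{t,q}}\lesssim1$.

\smallskip
$(ii)$ Let $1<q<t$. We have $T\varphi_J=E^{-\mu_1}u_J$, where $u_J(x)=\langle E^{-\mu_2}G(x,\cdot),\varphi_J\rangle$. As $b+\frac12=\frac1q$, the inequality \eqref{EQ:LP} and Lemma \ref{LEM:count} show that
\[
\|(u_J(x))_J\|_{\ell^t}\lesssim\|(u_J(x))_J\|_{\ell^{q,\infty}}\lesssim\|G(x,\cdot)\|_{L^q}.
\]
Here $1<t\le p\le2$, and $E^{-\mu_1}$ maps $L^t$ into $L^2$. Applying \eqref{EQ:columns} to $T\Phi^*$, we obtain
\[
\|T\|_{S_t}^t\le\sum_J\|T\varphi_J\|_{L^2}^t\lesssim\int_M\sum_J|u_J(x)|^t\,dx\lesssim\|G\|^t_{L^t(L^q)}\lesssim1.
\]

\smallskip
$(iii)$ Let $q=1$, so that $b>\frac12$ and $\frac1r=a+b$. Since $\sum_{\ell(J)=2^{-j}}|\varphi_J|\lesssim2^{jn/2}$, we have
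\begin{equation}\label{EQ:L1}
\sum_{|J|\le1/k}|J|^{2b}|\langle u,\varphi_J\rangle|^2\lesssim k^{1-2b}\|u\|_{L^1}^2,\qquad k\ge1.
\end{equation}
We claim that $D^agD^b$ has Hilbert--Schmidt norm $O(k^{1/2-a-b})$ once we delete the $O(k)$ columns with $|J|>1/k$ and at most $k-1$ suitable rows.

If $a=0$, then $p=2$, and it suffices to integrate \eqref{EQ:L1} with $u=G(x,\cdot)$. If $a>0$, put $G_I=\int G(x,\cdot)\varphi_I(x)\,dx$ and $f(x)=\|G(x,\cdot)\|_{L^1}$. Then
\[
|I|^a\|G_I\|_{L^1}\lesssim|I|^{1/t}\inf_I\mathcal M(Vf),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. The maximal theorem, in its weak form if $p=1$, gives $\|\mathcal M(Vf)\|_{L^t(B_0)}\lesssim1$. By Lemma \ref{LEM:count}, the $i$-th largest of the numbers $|I|^a\|G_I\|_{L^1}$ is $O(i^{-a-1/2})$. Delete the rows of the $k-1$ largest. The squares of the remaining numbers have sum $O(k^{-2a})$, and \eqref{EQ:L1} with $u=G_I$ proves the claim.

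For $k=1$ nothing is deleted, so the claim bounds the norm of $T$. For general $k$ it gives $s_{Ck}(T)\lesssim k^{-a-b}$. Hence $\|T\|_{S_{r,\infty}}\lesssim1$. Smooth kernels have rapidly decreasing singular values and are dense, so $s_k(T)=o(k^{-1/r})$ for every $K\in\Hpq$.
\end{proof}

\section{Kernels with prescribed singular values}\label{SEC:prescribed}

Identify a coordinate patch of $M$ with $\R^n$. Let $\varrho$ be the density of $dx$ there, let $Q=[0,1)^n$, and let $d$ be the Riemannian distance. For a dyadic cube $I\subset Q$ put $e_I=\varrho^{-1/2}\psi_I$, now using the dilates and translates of a single mother wavelet $\psi$. These functions are real and orthonormal in $L^2(M)$. Set
\[
\theta_I(x)=\big(1+d(x,I)/\ell(I)\big)^{-2n-2}.
\]
Then $\|\theta_I\|_{L^q}\lesssim|I|^{1/q}$, and $\sum_{\ell(I)=\ell}\theta_I^{1/2}\lesssim1$ uniformly in $\ell$. We recall the usual molecular estimate.

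\begin{lem}\label{LEM:molecule}
If $s\in\R$ and $N$ is large enough, then $|E^se_I|\lesssim|I|^{-s/n-1/2}\theta_I$.
\end{lem}

\begin{proof}
Let $\ell=\ell(I)$ and let $x_I$ be the corner of $I$. All $\psi_I$ are supported in one compact set. On such functions, $E^s\varrho^{-1/2}$ is the sum of a smoothing operator and an operator in the chart with a symbol $P(x,\xi)\in S^s_{1,0}$ compactly supported in $x$. The first contributes $O(\ell^N)$, by the vanishing moments. The second contributes
\[
(2\pi)^{-n}|I|^{-1/2}\int e^{i(x-x_I)\cdot\eta/\ell}P(x,\eta/\ell)\widehat\psi(\eta)\,d\eta.
\]
Here $|\partial_\eta^\alpha[P(x,\eta/\ell)]|\lesssim\ell^{-s}(\ell+|\eta|)^{s-|\alpha|}$ and $|\partial^\alpha\widehat\psi(\eta)|\lesssim\min(|\eta|,|\eta|^{-1})^{N-|\alpha|}$. The derivatives of the amplitude up to order $2n+2$ thus have $L^1$-norm $O(\ell^{-s})$, and we integrate by parts.
\end{proof}

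We also need an elementary packing fact:
\begin{equation}\label{EQ:packing}
\begin{gathered}
\text{if $m_j>0$ and $\textstyle\sum m_j<\infty$, there are dyadic cubes $A_j$ with $|A_j|\asymp m_j$}\\
\text{whose concentric dilates $5A_j$ are disjoint subsets of $Q$.}
\end{gathered}
\end{equation}
To see this, scale the $m_j$ to have sum $1$ and round them down to powers of $2^{-n}$. Place disjoint dyadic cubes with these volumes in $Q$, in decreasing order of size. In each of them take a central dyadic subcube with one eighth of the side. Here and in the next proof, constants may depend on the given sequence.

\begin{proof}[Proof of Theorem \ref{THM:main}: converse statements]
Let $a$, $b$, $t$ be as before, and let $\sigma=a+b$. Suppose first that $q>1$. Let $\cQ_j$ be the set of the $N_j=2^{jn}$ dyadic subcubes of $Q$ of side $2^{-j}$. Enumerate $\bigcup_{j\ge0}\cQ_j$ in order of increasing $j$, and relabel the given sequence accordingly as $(\tau_J)$. Since $\tau\in\ell^{r,w}$ is non-increasing,
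\begin{equation}\label{EQ:cj}
c_j:=N_j^{1/r}\max_{J\in\cQ_j}\tau_J+N_j^{-1/4}\quad\text{defines a sequence in }\ell^w.
\end{equation}
In each of the cases $(i)$--$(iii)$ we take $K=\sum_J\tau_J\,v_J\otimes e_J$ with an orthonormal system $(v_J)$. The singular values are then exactly the $\tau_k$. It remains to show that the series for $G$, with its terms replaced by their absolute values, has a sum in $L^\infty(L^q)$.

\smallskip
$(i)$ Let $q<2$ and $w=q$. Take $v_J=e_J$. Since $\sigma+1-\frac1r=\frac1q$, Lemma \ref{LEM:molecule} gives
\[
|G(x,y)|\lesssim\sum_jc_jN_j^{1/q}\sum_{J\in\cQ_j}\theta_J(x)\theta_J(y)
\lesssim\sum_jc_jN_j^{1/q}\big(1+2^jd(x,y)\big)^{-n-1}.
\]
This is bounded where $d(x,y)>1$. For $i\ge0$, the set of $y$ with $2^{-i-1}<d(x,y)\le2^{-i}$ has measure $O(N_i^{-1})$. On it the sum is at most
\[
CN_i^{1/q}\sum_jc_j2^{-\varepsilon|i-j|},\qquad\varepsilon=\min(1,n/q).
\]
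Young's inequality yields $\|G(x,\cdot)\|_{L^q}\lesssim\|c\|_{\ell^q}$ for every $x$.

\smallskip
$(ii)$ Let $q<2$ and $w=t$. Apply \eqref{EQ:packing} with $m_j=c_j^t$. For $J\in\cQ_j$, let $J^*$ be the image of $J$ under the homothety of $Q$ onto $A_j$. These dyadic cubes are distinct, and we take $v_J=e_{J^*}$. The sum $\sum_{J\in\cQ_j}\theta_{J^*}$ is $O(1)$ everywhere and $O(2^{-j})$ outside $5A_j$. Hence
\begin{equation}\label{EQ:theta}
\sum_j\sum_{J\in\cQ_j}\theta_{J^*}\lesssim1.
\end{equation}
Since $|J^*|=|A_j||J|$, Lemma \ref{LEM:molecule} gives
\begin{align*}
\tau_J|E^{\mu_1}e_{J^*}(x)|\,\|E^{\mu_2}e_J\|_{L^q}
&\lesssim c_j|J|^{1/r}(|A_j||J|)^{-a-1/2}|J|^{-b-1/2+1/q}\theta_{J^*}(x)\\
&=c_j|A_j|^{-1/t}\theta_{J^*}(x)\lesssim\theta_{J^*}(x).
\end{align*}
By \eqref{EQ:theta}, $G\in L^\infty(L^q)$.

\smallskip
$(iii)$ Let $q\ge2$, so that $w=2$ and $\frac1r=\sigma+\frac12$. We construct a bounded $G$. For convolution operators on the circle, a related statement follows from the theorem of de Leeuw, Katznelson and Kahane \cite{LKK}.

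Apply \eqref{EQ:packing} with $m_j=c_j^2$. By \eqref{EQ:cj}, $\ell(A_j)\gtrsim2^{-j/2}$, so $\ell(A_j)\ge2^{-j}$ for all $j$ from some $j_0$ on. For $j<j_0$ take $v_J=e_J$; these finitely many terms of $G$ are bounded.

For $j\ge j_0$, translation modulo $\Z^n$ by the corner of $A_j$ is a permutation $B\mapsto B'$ of the dyadic subcubes of $Q$ of side $\ell(A_j)$. Let $\Omega_j=\bigcup_BB'\times B$. Define a unitary matrix $(U_{IJ})_{I,J\in\cQ_j}$ by placing a normalised discrete Fourier matrix in each block $\{I\subset B',\ J\subset B\}$, and zeros elsewhere. Its non-zero entries have modulus $(N_j|A_j|)^{-1/2}$. Take $v_J=\sum_IU_{IJ}e_I$. Then $\tau_J|U_{IJ}|\lesssim N_j^{-\sigma-1}$. By Lemma \ref{LEM:molecule}, the terms of level $j$ in $G$ contribute at most a constant times
\begin{equation}\label{EQ:band}
\sum_{\substack{I,J\in\cQ_j\\ I\times J\subset\Omega_j}}\theta_I(x)\theta_J(y)
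\lesssim\big(1+2^j\dist((x,y),\Omega_j)\big)^{-n-1}.
\end{equation}
On $\Omega_j$ we have $x-y\in3A_j$ modulo $\Z^n$. Hence $\dist(\Omega_i,\Omega_j)\gtrsim\ell(A_i)+\ell(A_j)$ for $i\ne j$. At any given point of $M\times M$, the distance in \eqref{EQ:band} is therefore $\gtrsim\ell(A_j)\gtrsim2^{-j/2}$ for all $j$ but at most one. The sum of \eqref{EQ:band} over $j$ is thus bounded.

\smallskip
$(iv)$ Finally let $q=1$, and put $\mu=\mu_1+\mu_2=n/r$. Then $\lambda_k^\mu\tau_k\to0$. So there is a summable sequence $\varepsilon_j\ge0$ with $\sum_{j\ge\lambda_k^2}\varepsilon_j\ge e\lambda_k^\mu\tau_k$ for all $k$. Let
\[
G=\sum_{j\ge1}\varepsilon_j\exp(-\Delta/j).
\]
The heat kernel is non-negative with integral $1$ in $y$, so $G\in L^\infty(L^1)$. The operator $T$ is a function of $E$. Its eigenvalue on the $k$-th eigenfunction of $E$ is at least $\lambda_k^{-\mu}e^{-1}\sum_{j\ge\lambda_k^2}\varepsilon_j\ge\tau_k$.
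\end{proof}

We can now read off exactly when the kernel condition guarantees a given Schatten class.

\begin{cor}\label{COR:Schatten}
Let the parameters be admissible and let $0<\rho<\infty$. All kernels in $\Hpq$ define operators in $S_\rho$ if and only if either $\rho>r$, or
\[
\rho=r,\qquad q>1\qquad\text{and}\qquad\mu_1\le\mu_2=n\Big(\frac1q-\frac12\Big)_+.
\]
They all define trace class operators if and only if $\mu_1+\mu_2>n\max(\frac12,\frac1q)$.
\end{cor}

\begin{proof}
The inclusion $\ell^{r,w}\subset\ell^\rho$ holds exactly when $\rho>r$ or $\rho=r\ge w$. By \eqref{EQ:rw}, the condition $r\ge w$ is equivalent to $\mu_1\le\mu_2=n(\frac1q-\frac12)_+$. For $q=1$, the condition $\tau_k=o(k^{-1/r})$ forces $\tau\in\ell^\rho$ exactly when $\rho>r$. Since $w>1$ for $q>1$, the trace class condition is $r<1$ in all cases.
\end{proof}

Under the hypothesis of \eqref{EQ:DR}, an elementary argument also gives the best constant for each individual singular value.

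\begin{prop}
For $\mu_1,\mu_2\ge0$ and $k\ge1$,
\[
\max\big\{s_k(T):\|K\|_{H^{\mu_1,\mu_2}_{2,2}}\le1\big\}
=\Big(\sum_{i=1}^k\lambda_i^{2\mu_1}\lambda_{k+1-i}^{2\mu_2}\Big)^{-1/2}.
\]
\end{prop}

\begin{proof}
Suppose that $s_k(T)=1$. There are contractions $X:L^2\to\mathbb C^k$ and $Y:\mathbb C^k\to L^2$ with $XTY=1$. Take polar decompositions $XE^{-\mu_1}=AX_0$ and $E^{-\mu_2}Y=Y_0B$, where $X_0,Y_0$ are contractions and $A,B$ are positive definite $k\times k$ matrices. Then $s_i(A)\le\lambda_i^{-\mu_1}$, $s_i(B)\le\lambda_i^{-\mu_2}$ and $X_0GY_0=A^{-1}B^{-1}$. The trace of a product of two Hermitian matrices is at least the sum of the products of their oppositely ordered eigenvalues. Hence
\[
\|G\|_{S_2}^2\ge\Tr(A^{-2}B^{-2})\ge\sum_{i=1}^k\lambda_i^{2\mu_1}\lambda_{k+1-i}^{2\mu_2}.
\]
Equality holds for $K=\sum_{i\le k}u_i\otimes u_{k+1-i}$, where the $u_i$ are real orthonormal functions with $Eu_i=\lambda_iu_i$.
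\end{proof}

\section{Distribution of eigenvalues}\label{SEC:eigen}

Eigenvalues make sense for more kernels than singular values do, because $T$ need not act on $L^2(M)$. Let $\mu_1,\mu_2\in\R$, put $\mu=\mu_1+\mu_2$ and $\sigma=\mu/n$, and assume that
\begin{equation}\label{EQ:eig-range}
\sigma>0\quad\text{and}\quad\sigma\ge\frac1p+\frac1q-1,\quad\text{the latter strictly if }\min(p,q)=1.
\end{equation}
Then $E^{-\mu}$ maps $L^p$ into $L^{q'}$. So for $K\in\Hpq$ the operator $T$ acts on $H^{\mu_1}_p$, and it is similar to $Z=GE^{-\mu}$ on $L^p$. It is compact. Indeed, for finite $p,q$ the kernel $G$ is a limit of kernels of finite rank, and otherwise $E^{-\mu}:L^p\to L^{q'}$ is compact. Let $z_k(T)$ be the eigenvalues, repeated according to algebraic multiplicity and ordered by non-increasing modulus.

We shall use the following facts about compact operators on Banach spaces, which can be found in \cite{Ko} and \cite[Chapters 1--3]{P87}. Here $a_k$, $x_k$ and $\pi_u$ denote the approximation numbers, the Weyl numbers and the $u$-summing norm.
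\begin{enumerate}
\item[(F1)] The products $AB$ and $BA$ have the same non-zero eigenvalues, with multiplicities. Each $|z_k|$ is continuous in the operator norm.
\item[(F2)] One has $|z_{2k-1}|\le e(x_1\cdots x_k)^{1/k}$, and consequently $\|(z_k)\|_{\ell^{r,v}}\lesssim\|(x_k)\|_{\ell^{r,v}}$. On Hilbert spaces $x_k=s_k$.
\item[(F3)] One has $\pi_u(G:L^{q'}\to L^u)\le\|G\|_{L^u(L^q)}$ and $x_{2k-1}(AB)\le x_k(A)a_k(B)$. For $2\le u<\infty$ one has $x_k(A)\le k^{-1/u}\pi_u(A)$ and, by the theorem of Johnson, K\"onig, Maurey and Retherford \cite{JKMR}, $\|(z_k(A))\|_{\ell^u}\le\pi_u(A)$.
\end{enumerate}

\begin{thm}\label{THM:eigen}
Let $1\le p,q\le\infty$, assume \eqref{EQ:eig-range}, and define $r$ by \eqref{EQ:rw}. For $K\in\Hpq$ and $q>1$,
\[
\|(z_k(T))\|_{\ell^{r,v}}\le C\|K\|_{\Hpq},\qquad v=\max(\bar q,r).
\]
For $q=1$ one has $z_k(T)=o(k^{-1/r})$. Both conclusions are optimal: for every non-increasing sequence $\tau$ in the stated class there is $K\in\Hiq$ with $|z_k(T)|\ge\tau_k$ for all $k$.
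\end{thm}

\begin{proof}
An infinite $p$ or $q$ can be replaced by a large finite one. This preserves \eqref{EQ:eig-range}, $r$ and $v$, and by (F1) it preserves the eigenvalues. So for the upper estimates let $p,q<\infty$.

\smallskip
$(i)$ Let $1<q\le2$. Then \eqref{EQ:eig-range} says that $r\le p$, strictly if $p=1$. If $r\ge2$, then $v=r$, and we may take $p=r$ by (F1). The operator $Z$ is then $r$-summing, and (F3) applies. If $r<2$, put $a=\frac1r-\frac12$ and $b=\frac1q-\frac12$, so that $a+b=\sigma$. The orders $na$ and $nb$ are admissible. By (F1), $Z$ has the same eigenvalues as $E^{-na}GE^{-nb}$ on $L^2$. Theorem \ref{THM:main} bounds this operator in $S_{r,\max(q,r)}$, and (F2) applies.

\smallskip
$(ii)$ Let $q>2$. By density and (F1) we may assume that $G$ is smooth, and consider $Z$ on $L^2$. Its non-zero eigenvalues are those of $\Phi Z\Phi^*=g^\mu D^\sigma$, in the notation of Lemma \ref{LEM:square}. Put
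\[
\frac1t=\sigma+1-\frac1q,\qquad\gamma=\frac12-\frac1q.
\]
Then $t\le\min(p,q)$, and $t<1$ if $p=1$. Lemma \ref{LEM:square} therefore gives $\|\cS g^\mu\|_{L^t(L^q)}\lesssim\|G\|_{L^p(L^q)}$. By (F1) it is enough to estimate the eigenvalues of $gD^\sigma$, where $g$ is a finite section of $g^\mu$, normalised as in Lemma \ref{LEM:density}.

That lemma gives $g=W^{\sigma+2\gamma}h$. Moving $W^{\sigma+\gamma}$ to the right, we see that $gD^\sigma$ has the same non-zero eigenvalues as
\[
(W^\gamma hW^\gamma)\,(DW)^\sigma.
\]
The second factor is bounded in $S_{1/\sigma,\infty}$. For the first, H\"older's inequality with $\frac2q+2\gamma=1$ gives
\[
\|W^\gamma hW^\gamma\|_{S_2}^2\le\iint\cS h(x,y)^2\,\big(\omega(x)\omega(y)\big)^{2\gamma}\,dx\,dy\le\|\cS h\|_{L^q}^2\lesssim1.
\]
By \eqref{EQ:product} the product is bounded in $S_{r,2}$, and (F2) applies.

\smallskip
$(iii)$ Let $q=1$, so that $\frac1r=\sigma>\frac1p$. If $\sigma>\frac12$, write $\sigma=a+b$ with $b>\frac12$ and $a>(\frac1p-\frac12)_+$. Then argue as in $(i)$, using Theorem \ref{THM:main}(b). If $\sigma\le\frac12$, then $p>2$. By (F3) and approximation by kernels of finite rank,
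\[
x_k(G:L^\infty\to L^p)=o(k^{-1/p}).
\]
By \eqref{EQ:LP}, $|\langle E^{-\mu}u,\varphi_J\rangle|\lesssim|J|^{\sigma+1/2-1/p}\|u\|_{L^p}$. Keeping only the terms with $|J|>1/k$ in the expansion of $E^{-\mu}u$, we find
\[
a_k(E^{-\mu}:L^p\to L^\infty)=O(k^{1/p-\sigma}).
\]
Thus $x_k(Z)=o(k^{-\sigma})$, and the first inequality in (F2) gives the same for $z_k$.

\smallskip
$(iv)$ For optimality we return to the constructions of Section \ref{SEC:prescribed}, with $v$ in place of $w$ in \eqref{EQ:cj}. Their estimates hold for all real $\mu_1,\mu_2$, and each $e_I$ lies in $H^{\mu_1}_\infty$ by Lemma \ref{LEM:molecule}.

If $q=1$, or if $1<q<2$ and $v=q$, the kernels built there already have the required eigenvalues. If $q\ge2$, use the third construction with $\tau_J$ increased to $c_jN_j^{-1/r}$ for $J\in\cQ_j$. On the span of $\{e_J:J\in\cQ_j\}$, the operator $T$ is then $c_jN_j^{-1/r}$ times a unitary operator. So it has $N_j$ eigenvalues of this modulus.

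There remains the case $1<q<2$, $v=r$. Apply \eqref{EQ:packing} with $m_j=c_j^r$, define $J^*$ as before, and let
\[
K=\sum_J\tau_J\,e_{J^*}\otimes e_{J^*}.
\]
Then $Te_{J^*}=\tau_Je_{J^*}$. By Lemma \ref{LEM:molecule} and \eqref{EQ:theta},
\[
\|G(x,\cdot)\|_{L^q}\lesssim\sum_J\tau_J|J^*|^{-1/r}\theta_{J^*}(x)
\le\sum_jc_j|A_j|^{-1/r}\sum_{J\in\cQ_j}\theta_{J^*}(x)\lesssim1.\qedhere
\]
\end{proof}

\end{document}
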